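\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\mydef[1]{{\bf #1}}
\newcommand\sylv[1]{{\tt sv}(#1)}
\newcommand\fG{\mathfrak G}
\newcommand\SVT{{\sf SVT}}
\newcommand\intv[2]{\mbox{\footnotesize #1--#2}}

\title[Degrees of symmetric Grothendieck polynomials via hooks]{Degrees of symmetric Grothendieck polynomials via hook removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Rajchgot, Ren, Robichaux, St.~Dizier and Weigandt for the degree of a symmetric Grothendieck polynomial. The proof has one step: deleting the first row and last column of a nonempty shape $\lambda$, and passing from $k$ to $k-1$ variables, lowers the degree by exactly $\lambda_1+k-1$. The same step proves the degree formula of Pechenik and St.Denis. We then show separately how to reach the theorem from divided differences, with no combinatorial formula for Grothendieck polynomials. We end by deducing the regularity of Grassmannian matrix Schubert varieties.
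\end{abstract}

\maketitle

\section{Introduction}

The \emph{Grothendieck polynomials} of Lascoux and Sch\"utzenberger \cite{LS82} represent the classes of Schubert varieties in the K-theory of the flag variety. To define them, let the simple transposition $s_i\in S_n$ act on $\mathbb Z[x_1,\ldots,x_n]$ by swapping $x_i$ and $x_{i+1}$, and put
\[\partial_if=\frac{f-s_if}{x_i-x_{i+1}}\quad\text{and}\quad \pi_if=\partial_i\big((1-x_{i+1})f\big).\]
The \mydef{Grothendieck polynomials} $\fG_w$, for $w\in S_n$, are determined by two rules: the longest permutation has $\fG_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and $\fG_{ws_i}=\pi_i\fG_w$ whenever $w_i>w_{i+1}$.

Rajchgot, Ren, Robichaux, St.~Dizier and Weigandt \cite{RRRSW} observed that the degree of $\fG_w$ determines the Castelnuovo-Mumford regularity of the matrix Schubert variety of $w$, and they computed this degree for Grassmannian $w$ (Theorem~\ref{thm:main} below). They start from Lenart's Schur expansion \cite{Le00}, find the largest shape in it, and measure that shape by an induction over a decomposition into rectangles. Degree formulas were later found for vexillary permutations \cite{RRW,Hafner} and for all permutations \cite{PSW,DMS}, with longer proofs. The work closest to ours is that of Pechenik and St.Denis \cite[Section~5]{PS}. They obtain a second formula in the Grassmannian case from Buch's set-valued tableaux \cite{Buch}, by transforming tableaux so as to reduce to shapes with distinct parts. They remark that neither Grassmannian formula seems to follow directly from the other.

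We also use set-valued tableaux, but we never need to rearrange their entries. The first row and last column of a shape form a hook. This hook can be filled to capacity however the rest of the shape has been filled (Proposition~\ref{prop:hook}). The result is a recursion for the degree, and both formulas are read off from it. Section~\ref{sec:grass} contains the whole argument. Its only input is Buch's formula, which is often taken as the definition of symmetric Grothendieck polynomials, as it is in \cite{PS}. A reader who prefers not to assume that formula can use Section~\ref{sec:dd}, which starts from the definition above.

\section{Background on Permutations and Tableaux}

Write $[k]=\{1,\ldots,k\}$, and let $\mathcal P_k$ be the set of \mydef{partitions} $\lambda=(\lambda_1\geq\cdots\geq\lambda_k\geq0)$. Zero parts are recorded, so $\lambda$ determines $k$. We identify $\lambda$ with its Young diagram, which has $|\lambda|=\sum_i\lambda_i$ boxes. The box $(i,j)$ lies in row $i$ from the top and column $j$ from the left.

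For $\lambda\in\mathcal P_k$ and $n\geq k+\lambda_1$, let $w_\lambda\in S_n$ be the permutation whose one-line notation begins $\lambda_k+1,\lambda_{k-1}+2,\ldots,\lambda_1+k$ and continues with the other values in increasing order. Its Coxeter length is $\ell(w_\lambda)=|\lambda|$. A permutation with exactly one descent is called \mydef{Grassmannian}. Those with descent at position $k$ are the $w_\lambda$ with $\lambda\in\mathcal P_k$ nonempty. We abbreviate $\fG_{w_\lambda}$ to $\fG_\lambda$.

A \mydef{set-valued tableau} of shape $\lambda\in\mathcal P_k$ puts a nonempty set $T(i,j)\subseteq[k]$ in each box of $\lambda$, so that adjacent boxes satisfy
\[\max T(i,j)\leq\min T(i,j+1)\quad\text{and}\quad\max T(i,j)<\min T(i+1,j).\]
Let $\SVT(\lambda)$ be the set of these tableaux, and let $|T|=\sum_{(i,j)\in\lambda}|T(i,j)|$ be the number of entries of $T$.

\begin{theorem}[{\cite[Theorem~3.1]{Buch}; see also \cite{KMY}}]\label{thm:buch}
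For $\lambda\in\mathcal P_k$,
\[\fG_\lambda=\sum_{T\in\SVT(\lambda)}(-1)^{|T|-|\lambda|}\prod_{(i,j)\in\lambda}\ \prod_{a\in T(i,j)}x_a.\]
\end{theorem}

Terms of equal degree have equal sign, so nothing cancels and
\begin{equation}\label{eq:max}
\deg\fG_\lambda=\max\{|T|\mid T\in\SVT(\lambda)\}.
\end{equation}

\section{Grassmannian Grothendieck Polynomials}\label{sec:grass}

\begin{definition}
Let $\lambda\in\mathcal P_k$ be nonempty. The \mydef{outer hook} $H$ of $\lambda$ is the union of its first row and its last column. The remaining boxes, moved up one row, form the partition
\[\lambda^\circ=\big(\min\{\lambda_2,\lambda_1-1\},\ldots,\min\{\lambda_k,\lambda_1-1\}\big)\in\mathcal P_{k-1}.\]
\end{definition}

\begin{proposition}\label{prop:hook}
If $\lambda\in\mathcal P_k$ is nonempty, then $\deg\fG_\lambda=(\lambda_1+k-1)+\deg\fG_{\lambda^\circ}$.
\end{proposition}

\begin{proof}
We use \eqref{eq:max}. Let $T\in\SVT(\lambda)$. Read the entries in $H$ along the row and then down the column, taking the entries of each box in increasing order. This gives a weakly increasing word in $[k]$, in which a letter can repeat only across one of the $\lambda_1-1$ horizontal steps. So $H$ holds at most $\lambda_1+k-1$ entries. The entries outside $H$ lie below the first row, so they are at least $2$. Subtracting $1$ from each of them gives an element of $\SVT(\lambda^\circ)$. This proves the inequality $\leq$.

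Conversely, take any element of $\SVT(\lambda^\circ)$, add $1$ to its entries, and place it in $\lambda\setminus H$. Let $c$ be the length of the last column of $\lambda$. Fill that column from top to bottom with
\[\{1,\ldots,k-c+1\},\ \{k-c+2\},\ \ldots,\ \{k\},\]
and put $\{1\}$ in the other boxes of the first row. Now $H$ holds $\lambda_1+k-1$ entries. The tableau conditions clearly hold in every column and in the first row. It remains to compare $(i,\lambda_1)$ with its left neighbor, if it has one, for $2\leq i\leq c$. That neighbor has at least $c-i$ boxes below it. Its entries are therefore at most $k-c+i$, which is the entry of $(i,\lambda_1)$. Hence the filling lies in $\SVT(\lambda)$, which proves the inequality $\geq$.
\end{proof}

\begin{example}\label{ex:hooks}
Take $\lambda=(10,10,9,7,7,2,1)$, the running example of \cite{RRRSW}. Iterating the construction gives the tableau below. Successive hooks are alternately shaded, and $a$--$b$ stands for $\{a,\ldots,b\}$.
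\[
\ytableausetup{boxsize=1.7em}
\begin{ytableau}
*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)1&*(lightgray)\intv{1}{6}\\
2&2&2&2&2&2&2&2&\intv{2}{6}&*(lightgray)7\\
*(lightgray)3&*(lightgray)3&*(lightgray)3&*(lightgray)3&*(lightgray)3&*(lightgray)3&*(lightgray)3&*(lightgray)\intv{3}{7}&7\\
4&4&4&4&4&4&\intv{4}{6}\\
*(lightgray)5&*(lightgray)5&*(lightgray)5&*(lightgray)5&*(lightgray)5&*(lightgray)\intv{5}{7}&7\\
6&\intv{6}{7}\\
*(lightgray)7
\end{ytableau}
\]
Counting hook by hook, $\deg\fG_\lambda=16+14+12+10+8+3+1=64$.
\end{example}

All that is left is to check that the formula of \cite{RRRSW} obeys the same recursion. We recall its notation.

\begin{definition}
For a partition $\nu$, let $\sylv{\nu}$ be the largest $m\geq0$ such that $\nu$ contains the \mydef{staircase} $\delta^m=(m,m-1,\ldots,1)$. For $\lambda\in\mathcal P_k$, let $P(\lambda)=(P_1,\ldots,P_r)$ list, in increasing order, the maximal intervals of $[k]$ on which $i\mapsto\lambda_i$ is constant. For $0\leq h<r$, let $\lambda^{(h)}$ be the partition obtained by deleting the first $\lambda_i$ columns of $\lambda$, where $i\in P_{h+1}$. In particular, $\lambda^{(0)}$ is empty.
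\end{definition}

\begin{theorem}[{\cite[Theorem~3.12]{RRRSW}}]\label{thm:main}
For every Grassmannian permutation $w_\lambda$, with $P(\lambda)=(P_1,\ldots,P_r)$,
\[\deg\fG_\lambda=|\lambda|+\sum_{h\in[r-1]}|P_{h+1}|\cdot\sylv{\lambda^{(h)}}.\]
\end{theorem}

\begin{proof}
For any $\lambda\in\mathcal P_k$, define $\mu(\lambda)\in\mathcal P_k$ by
\begin{equation}\label{eq:mu}
\mu_i(\lambda)=\min_{j\in[i]}\,(\lambda_j+j-1).
\end{equation}
If $i\in P_{h+1}$, then $\lambda^{(h)}$ has rows $\lambda_j-\lambda_i$ for $j\in[i]$, the last of which is empty. So $\delta^m\subseteq\lambda^{(h)}$ exactly when $m-j+1\leq\lambda_j-\lambda_i$ for all $j\in[i]$. This says that $\sylv{\lambda^{(h)}}=\mu_i(\lambda)-\lambda_i$. Summing over $i$, we see that the theorem asserts
\begin{equation}\label{eq:goal}
\deg\fG_\lambda=|\mu(\lambda)|.
\end{equation}

Both sides of \eqref{eq:goal} are $0$ when $\lambda$ is empty, which includes the case $k=0$. Otherwise $\mu_1(\lambda)=\lambda_1$, and for $i\in[k-1]$,
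\[\mu_{i+1}(\lambda)=\min_{j\in[i]}\big(\min\{\lambda_{j+1},\lambda_1-1\}+j\big)=\mu_i(\lambda^\circ)+1.\]
Thus $|\mu(\lambda)|=(\lambda_1+k-1)+|\mu(\lambda^\circ)|$, and \eqref{eq:goal} follows from Proposition~\ref{prop:hook} by induction on $k$.
\end{proof}

\begin{example}
In Example~\ref{ex:hooks}, the numbers $\lambda_j+j-1$ are $10,11,11,10,11,7,7$. Their running minima form $\mu(\lambda)=(10,10,10,10,10,7,7)$, which has size $64$.
\end{example}

The formula of Pechenik and St.Denis is the hook-by-hook count of Example~\ref{ex:hooks}. Call a partition \mydef{strict} if its nonzero parts are distinct.

\begin{corollary}[{\cite[Section~5]{PS}}]
Let $\sigma=(\sigma_1>\cdots>\sigma_m>0)$ be the largest strict partition contained in $\lambda\in\mathcal P_k$. Then $\deg\fG_\lambda=\sum_{i=1}^m(\sigma_i+k-i)$.
\end{corollary}

\begin{proof}
If $\lambda$ is nonempty, then $\sigma_1=\lambda_1$, and $(\sigma_2,\ldots,\sigma_m)$ is the largest strict partition contained in $\lambda^\circ$. Now iterate Proposition~\ref{prop:hook}.
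\end{proof}

\section{An alternative from divided differences}\label{sec:dd}

This section is not needed for the proof above. Here we derive \eqref{eq:goal}, and hence Theorem~\ref{thm:main}, without Theorem~\ref{thm:buch}.

We use two classical facts about Schur polynomials \cite[Sections~1.2 and~2.3]{Manivel}. The first is that, for $\alpha\in\mathbb Z_{\geq0}^k$,
\[(\partial_{k-1}\cdots\partial_1)(\partial_{k-1}\cdots\partial_2)\cdots(\partial_{k-1})\prod_{j=1}^kx_j^{\alpha_j+k-j}=\frac{\det\big(x_i^{\alpha_j+k-j}\big)}{\prod_{i<j}(x_i-x_j)},\]
which is the \mydef{Schur polynomial} $s_\alpha(x_1,\ldots,x_k)$ when $\alpha$ is a partition. A determinant with two equal columns vanishes, so for $a\geq0$ and $\rho\in\mathcal P_{k-1}$,
\begin{equation}\label{eq:jacobi}
\partial_{k-1}\cdots\partial_1\big(x_1^{a+k-1}s_\rho(x_2,\ldots,x_k)\big)=
\begin{cases}s_{(a,\rho)}(x_1,\ldots,x_k)&\text{if }\rho_1\leq a,\\0&\text{if }\rho_1=a+1.\end{cases}
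\end{equation}
The second is Pieri's rule. In the variables $x_2,\ldots,x_k$, for $\nu\in\mathcal P_{k-1}$, it gives
\begin{equation}\label{eq:pieri}
(1-x_2)\cdots(1-x_k)\,s_\nu=\sum_{\substack{\rho\in\mathcal P_{k-1}\\ \rho-\nu\in\{0,1\}^{k-1}}}(-1)^{|\rho|-|\nu|}s_\rho.
\end{equation}
The next lemma is a recursive form of the well-known bialternant formula for $\fG_\lambda$.

\begin{lemma}\label{lem:rec}
Let $\lambda\in\mathcal P_k$ with $k\geq1$, and let $\lambda^-=(\lambda_2,\ldots,\lambda_k)$. Then
\[\fG_\lambda=\partial_{k-1}\cdots\partial_1\big(x_1^{\lambda_1+k-1}(1-x_2)\cdots(1-x_k)\,\fG_{\lambda^-}(x_2,\ldots,x_k)\big).\]
\end{lemma}

\begin{proof}
The code of $u\in S_n$ is given by $c_i=|\{j>i\mid u_j<u_i\}|$. We recall why $\fG_u=x^c$ when $c$ is weakly decreasing. This holds for $w_0$. Otherwise let $i$ be the first ascent of $u$, so that $c_1>\cdots>c_i=c_{i+1}$. The code of $us_i$ is obtained by adding $1$ to $c_i$, and is still weakly decreasing. By downward induction on length, $\fG_u=\pi_i(x_ix^c)=x^c$.

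Let $u$ be $w_\lambda$ with its first $k$ entries reversed. Its code is $(\lambda_1+k-1,\ldots,\lambda_k,0,\ldots,0)$, so $\fG_u=\prod_{j=1}^kx_j^{\lambda_j+k-j}$. We return from $u$ to $w_\lambda$ by removing descents in two stages. First we sort positions $2,\ldots,k$. This repeats the whole process for $\lambda^-$ with indices shifted by one, so it turns $\fG_u$ into $x_1^{\lambda_1+k-1}\fG_{\lambda^-}(x_2,\ldots,x_k)$. Then we move the first entry to position $k$, which applies $\pi_{k-1}\cdots\pi_1$. This operator equals $\partial_{k-1}\cdots\partial_1(1-x_2)\cdots(1-x_k)$, because $1-x_{i+1}$ commutes with $\partial_1,\ldots,\partial_{i-1}$.
\end{proof}

The following statement implies \eqref{eq:goal}, since $s_\nu$ is homogeneous of degree $|\nu|$. It is known as a consequence of Lenart's rule \cite[Theorem~2.2]{Le00}; see \cite[Lemma~3.5]{RRRSW}, where $\mu(\lambda)$ appears in recursive form. The signs were also obtained by residues in \cite{AR}.

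\begin{proposition}
For $\lambda\in\mathcal P_k$ with $k\geq1$, we have $\fG_\lambda=\sum_{\nu\subseteq\mu(\lambda)}(-1)^{|\nu|-|\lambda|}b_\nu s_\nu$, where all $b_\nu\geq0$ and $b_{\mu(\lambda)}>0$.
\end{proposition}

\begin{proof}
If $k=1$, then $\fG_\lambda=x_1^{\lambda_1}$. For $k>1$, expand $\fG_{\lambda^-}$ by induction and substitute into Lemma~\ref{lem:rec}. Each $s_\nu$ in this expansion has $\nu_1\leq\lambda_2\leq\lambda_1$. By \eqref{eq:pieri} and \eqref{eq:jacobi}, it becomes the sum of $(-1)^{|\rho|-|\nu|}s_{(\lambda_1,\rho)}$ over the partitions $\rho$ with $\rho-\nu\in\{0,1\}^{k-1}$ and $\rho_1\leq\lambda_1$. So every contribution to $\fG_\lambda$ has the stated sign, and none cancel. Every $\rho$ that occurs satisfies
\[\rho_i\leq\min\{\lambda_1,\mu_i(\lambda^-)+1\}=\mu_{i+1}(\lambda)\]
by \eqref{eq:mu}, and the term $\nu=\mu(\lambda^-)$ produces the $\rho$ with equality for all $i$.
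\end{proof}

\section{Castelnuovo-Mumford regularity of Grassmannian matrix Schubert varieties}

We finish with the application that motivated Theorem~\ref{thm:main}. The deduction is the one in \cite[Section~4]{RRRSW}.

Let $S=\mathbb C[x_{ij}\mid i,j\in[n]]$ have the standard grading. For $w\in S_n$, put $r_w(i,j)=|\{a\leq i\mid w_a\leq j\}|$. The \mydef{Schubert determinantal ideal} $I_w\subseteq S$ is generated by the minors of size $r_w(i,j)+1$ in the northwest $i\times j$ corner of the matrix of variables, for all $i$ and $j$. The \mydef{regularity} ${\rm reg}(S/I_w)$ is the largest $j-i$ for which the graded Betti number $\beta_{i,j}(S/I_w)$ is nonzero. The \mydef{K-polynomial} $\mathcal K(S/I_w;t)$ is $(1-t)^{n^2}$ times the Hilbert series of $S/I_w$.

\begin{corollary}[{\cite[Corollary~4.1]{RRRSW}}]
For every Grassmannian permutation $w_\lambda$, with $P(\lambda)=(P_1,\ldots,P_r)$,
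\[{\rm reg}(S/I_{w_\lambda})=\sum_{h\in[r-1]}|P_{h+1}|\cdot\sylv{\lambda^{(h)}}.\]
\end{corollary}

\begin{proof}
The ring $S/I_w$ is Cohen-Macaulay and $I_w$ has height $\ell(w)$ \cite{Fulton}. Hence ${\rm reg}(S/I_w)=\deg\mathcal K(S/I_w;t)-\ell(w)$ by \cite[Lemma~2.5]{BV}. Moreover, $\mathcal K(S/I_w;t)=\fG_w(1-t,\ldots,1-t)$ by \cite[Theorem~A]{KM}. For $w=w_\lambda$ this polynomial has degree $\deg\fG_\lambda$, because the top-degree terms of $\fG_\lambda$ share a sign. Now apply Theorem~\ref{thm:main} and $\ell(w_\lambda)=|\lambda|$.
\end{proof}

\end{document}
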